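\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,dsfont,algorithm,fullpage}
\usepackage[round]{natbib}
\newcommand{\one}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Covariance matrix estimation from\\ compositional data without sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sequencing studies record the relative abundances of microbes, whereas the scientific questions usually concern their absolute abundances. The covariance matrix of the latent log-abundances is not identifiable in general, and existing consistency results require it to be sparse. They therefore exclude communities in which many taxa rise and fall together. In this article, we show that sparsity is unnecessary in the Gaussian copula model with unknown smooth marginals. It suffices that an unknown positive fraction of the taxa depart from log-normality in a quantitative sense, as gamma and Weibull abundances do. The latent correlation matrix may be any matrix whose smallest eigenvalue is bounded away from zero. From $n$ compositions with $p$ parts, our estimator recovers the log total abundances of the samples, up to one additive constant, with root mean squared error $n^{\alpha}(n^{-1/2}+p^{-1/2})$ for any fixed $\alpha>0$. It recovers every entry of the covariance matrix at the same rate. Up to the factor $n^\alpha$, the first bound is optimal when $p\le n$, and when $p\ge n$ the second could not be improved even by observing the absolute abundances. The estimator is computed by solving polynomially many convex problems, and it is stable under arbitrary small perturbations of the data.
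\end{abstract}

\section{Introduction}

A microbiome survey reports what share of a sample each taxon makes up. The size of the community is not recorded. It has been understood since \citet{pearson} that correlations between such shares can bear little relation to correlations between the underlying amounts, and recovering the latter is a basic problem of compositional data analysis.

Let $W=(W_1,\dots,W_p)^\top\in(0,\infty)^p$ be the vector of absolute abundances, which \citet{aitchison} calls the basis, and write $[p]=\{1,\dots,p\}$. We observe independent copies of
\[
X_j=\frac{W_j}{\sum_{k=1}^pW_k},\qquad j\in[p],
\]
and wish to estimate the basis covariance matrix $\Omega^*=\mathrm{Cov}(\log W)$. The data identify the variation matrix, whose entries are
\begin{equation}\label{eq:variation}
\Theta^*_{jk}=\mathrm{Var}\{\log(X_j/X_k)\}=\Omega^*_{jj}+\Omega^*_{kk}-2\Omega^*_{jk}.
\end{equation}
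These equations leave $p$ degrees of freedom in $\Omega^*$. The standard remedy is to assume that most pairs of taxa are nearly uncorrelated \citep{friedman,fang,cao}. Our starting point is the work of \citet{molstad}, who fit \eqref{eq:variation} directly by a penalized convex program. Their error bounds require that each row of $\Omega^*$ have $o(p)$ nonzero entries.

Sparsity is a strong assumption here. If diet, transit time or an antibiotic acts on a fixed fraction of the community, then $\Omega^*$ is dense. This is also the case in which compositionality matters most. When $\Omega^*$ is sparse, the average log-abundance hardly varies between samples, and centering each sample nearly restores the basis. When $\Omega^*$ is dense, centering can remove its leading component.

In this article, we show that the missing information can be obtained from the shapes of the marginal distributions, even when those shapes are unknown. We work in the Gaussian copula, or nonparanormal, model \citep{liu}, versions of which are widely used to simulate and analyze microbial networks \citep{kurtz,yoon}. If all abundances are log-normal, a dense $\Omega^*$ cannot be estimated. We prove that a suitable departure from log-normality in a positive fraction of the taxa removes this obstruction. For $p\ge n$, the compositions then determine $\Omega^*$ at nearly the rate available to someone who measured $W$. No function of the variation matrix can do this.

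\section{Methodology}

\subsection{Model and notation}

Suppose the log-abundances in the $i$th sample are
\begin{equation}\label{eq:model}
Y_{ij}=\log W_{ij}=f_j(Z_{ij}),\qquad (Z_{i1},\dots,Z_{ip})^\top\sim \mathrm N_p(0,R),
\end{equation}
independently for $i\in[n]$. The correlation matrix $R$ and the increasing functions $f_j$ are unknown. Let $g_j=f_j^{-1}$, so that taxon $j$ is log-normal exactly when $g_j'$ is constant. Let $T_i=\log\sum_kW_{ik}$. We take the data to be
\begin{equation}\label{eq:data}
L_{ij}=\log X_{ij}+E_{ij}=Y_{ij}-T_i+E_{ij}.
\end{equation}
Exactly observed compositions correspond to $E=0$. A nonzero $E$ can represent sequencing noise, pseudocounts, or a small violation of \eqref{eq:model}.

For $v\in\R^n$, put $\|v\|_n^2=n^{-1}\sum_iv_i^2$ and $\sd(v)=\|\Pi v\|_n$, where $\Pi=I_n-\one_n\one_n^\top/n$. The spectral, nuclear, Frobenius and entrywise maximum norms are $\|\cdot\|$, $\|\cdot\|_*$, $\|\cdot\|_F$ and $\|\cdot\|_{\max}$. If $G=(G_{ij})$ is an array of functions and $V$ is a matrix of the same size, then $G(V)$ is the matrix with entries $G_{ij}(V_{ij})$.

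We will construct $\widehat T$ for which $\sd(\widehat T-T)$ is small, and then take
\begin{equation}\label{eq:omega}
\widehat\Omega=n^{-1}(L+\widehat T\one_p^\top)^\top\,\Pi\,(L+\widehat T\one_p^\top),
\end{equation}
which is nonnegative definite. To estimate $T$, we use $d=\min(p,\lfloor n/4\rfloor)$ taxa chosen uniformly at random and relabeled $1,\dots,d$. The next two subsections describe how to improve a given $\widehat T$ whose error is at most $\epsilon$.

\subsection{Estimating slopes by convex relaxation}

Let $V$ consist of the first $d$ columns of $\Pi(L+\widehat T\one_p^\top)$. The map taking $V_{ij}$ to its normal score is a translate of $g_j$, and the translation depends on the error in $\widehat T_i$. Searching over translations is a nonconvex problem. However, a translation multiplies each Fourier coefficient by a phase, so the coefficients at a given frequency form a rank-one matrix indexed by $(i,j)$. We relax this structure.

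For an integer tuning parameter $K$, let $\cT$ be the space of real-valued functions $y\mapsto\sum_{|k|\le K^2}c_ke^{\ii ky/K}$. Let $\cG(\epsilon)$ be the convex set of $n\times d$ arrays
\begin{gather}
G_{ij}(y)=\sum_{|k|\le K^2}\bigl(\theta_{jk}+C^{(k)}_{ij}\bigr)e^{\ii ky/K},\label{eq:class}\\
|\theta_{jk}|\le1,\qquad \|C^{(k)}\|_{\max}\le2,\qquad\|C^{(k)}\|_*\le K\epsilon\sqrt{nd},\notag
\end{gather}
where $\theta_{j,-k}$ and $C^{(-k)}$ are the complex conjugates of $\theta_{jk}$ and $C^{(k)}$. Define $\cL(x)=-\log x$ for $x\ge1/K$, and extend $\cL$ to $x<1/K$ by its quadratic Taylor polynomial at $1/K$. We compute
\begin{equation}\label{eq:step1}
\widehat G\in\operatorname*{arg\,min}_{G\in\cG(\epsilon)}\Bigl\{\frac{\|\Pi\,G(V)\|_*}{d\sqrt n}+\frac1{nd}\sum_{i,j}\cL\{G_{ij}'(V_{ij})\}\Bigr\}.
\end{equation}
The second term is a negative log-Jacobian. The first takes the place of a Gaussian likelihood with unknown covariance. Its gradient at a Gaussian data matrix is a whitened version of that matrix, which is why we need no upper bound on the eigenvalues of $R$.

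The values of $\widehat G$ need not be accurate, since \eqref{eq:class} permits the addition of a low-rank matrix. Its derivatives are accurate. We will show that, for certain positive numbers $D_j$,
\begin{equation}\label{eq:slopes}
\widehat G^{(m)}_{ij}(V_{ij})\approx D_j\,g_j^{(m)}(Y_{ij}),\qquad m=1,\dots,r+1,
\end{equation}
where $r\geq 1$ is a fixed integer. The right side of \eqref{eq:slopes} is a function of the \emph{absolute} abundance.

\subsection{From slopes to abundances}

Consider the curve $P_j(y)=D_j(g_j'(y),\dots,g_j^{(r)}(y))^\top$. If it is embedded in $\R^r$, there is a function $\psi$ with $\psi\{P_j(y)\}=y$. Along the curve, $\psi$ is characterized up to a constant by the linear equation $\nabla\psi\{P_j(y)\}^\top P_j'(y)=1$. By \eqref{eq:slopes}, we can estimate $P_j(Y_{ij})$ and $P_j'(Y_{ij})$ by
\[
\widehat P_{ij}=\bigl(\widehat G_{ij}^{(m)}(V_{ij})\bigr)_{m=1}^{r},\qquad \widehat Q_{ij}=\bigl(\widehat G_{ij}^{(m)}(V_{ij})\bigr)_{m=2}^{r+1}.
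\]
For each $j\in[d]$, we fit the values $t_i\in\R$ and gradients $v_i\in\R^r$ of $\psi$ by solving
\begin{align}
&\text{minimize}\quad n^{-1}\textstyle\sum_i(v_i^\top\widehat Q_{ij}-1)^2\label{eq:step2}\\
&\text{subject to}\quad t_1=0,\quad\|v_i\|_2\le K,\quad\|v_i-v_l\|_2\le K\|\widehat P_{ij}-\widehat P_{lj}\|_2,\notag\\
&\phantom{\text{subject to}}\quad|t_l-t_i-v_i^\top(\widehat P_{lj}-\widehat P_{ij})|\le K\|\widehat P_{lj}-\widehat P_{ij}\|_2^2\quad\text{for all }i,l\in[n].\notag
\end{align}
Denote the fitted values by $\widehat t_{ij}$ and the attained objective by $e_j^2$. A log-normal taxon is uninformative, and we do not know which taxa are informative. We will see that a small $e_j$ certifies the fit. Accordingly, let $J$ index the $\lceil d/K\rceil$ smallest $e_j$, and set
\begin{equation}\label{eq:update}
\widehat T_i^{+}=\frac1{|J|}\sum_{j\in J}(\widehat t_{ij}-L_{ij}).
\end{equation}

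\subsection{Existing estimators}

The estimators of \citet{friedman}, \citet{fang}, \citet{cao} and \citet{molstad} are built on second moments of log-ratios and identify $\Omega^*$ through sparsity. For example, \citet{cao} approximate $\Omega^*$ by the centered log-ratio covariance matrix, with entrywise error at most $3p^{-1}\max_j\sum_k|\Omega^*_{jk}|$. For dense matrices that approximation error can be of constant order. \citet{zhang} develop a parallel theory for sparse precision matrices. \citet{nixon} treat the scale as unidentified, prove that consistent estimation is then impossible, and describe the remaining uncertainty with a prior. To our knowledge, consistency for an unrestricted dense $R$ and unknown marginals has not been established before.

Several of our ingredients have precedents. Non-normality is a classical source of identification in errors-in-variables regression \citep{reiersol} and independent component analysis \citep{comon}. \citet{kotlarski} identifies the laws of independent variables from their differences. Those arguments rest on independence, whereas here the dependence is the target. Convex estimation of transformations with a log-Jacobian term appears in \citet{woodbridge}. The nuclear norm as a loss that adapts to an unknown covariance comes from the multivariate square-root lasso \citep{vdg,molstadsqrt}, as does the use of the rotational invariance of its gradient. The constraints in \eqref{eq:step2} are those of Whitney's extension theorem.

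\section{Computation}

Let $\eta\in[0,1]$ be a known bound on $\max_j\|E_{\cdot j}\|_n$, with $\eta=0$ for exact compositions, and put
\[
\zeta=d^{-1/2}+\eta.
\]
Up to a power of $K$, the update \eqref{eq:update} turns an error $\epsilon$ into an error $\sqrt{\epsilon\zeta}$. We may then shrink $\cG(\epsilon)$ and repeat, as in Algorithm~\ref{alg}. No special initialization or sample splitting is needed.

\begin{algorithm}[ht]
\caption{Estimation of the total abundances and the basis covariance matrix.}\label{alg}
Given $(K,r,\alpha,\eta)$, initialize $\widehat T=-L_{\cdot1}$ and $\epsilon=K$.
\begin{itemize}
\item[]\textbf{1.} If $\epsilon\le n^{\alpha/2}\zeta$, return $\widehat T$ and the matrix $\widehat\Omega$ in \eqref{eq:omega}.
\item[]\textbf{2.} Form $V$ from $\widehat T$ and solve \eqref{eq:step1}.
\item[]\textbf{3.} Solve \eqref{eq:step2} for each $j\in[d]$.
\item[]\textbf{4.} Replace $\widehat T$ by \eqref{eq:update}, replace $\epsilon$ by $\epsilon/2$, and go to \textbf{1}.
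\end{itemize}
\end{algorithm}

For $K\le\sqrt n$ there are at most $\log_2n$ rounds. Each consists of $d+1$ convex problems of size polynomial in $n$. Our theory requires only feasible points whose objective values are within $1/n$ of the minimum.

\section{Statistical properties}

\subsection{Asymptotics without sparsity}

In the following assumptions, the positive constants $\sigma,\pi_0,b,b_1,b_2,\dots$ and the integer $r$ do not depend on $n$ or $p$. Write
\[
\Gamma_j(z)=\bigl(g_j'\{f_j(z)\},\dots,g_j^{(r)}\{f_j(z)\}\bigr)^\top .
\]
\begin{itemize}
\item[]\textbf{A1.} (Gaussian copula). Model \eqref{eq:model} holds with $R\succcurlyeq\sigma^2I_p$.
\item[]\textbf{A2.} (Smooth marginals). Each $f_j$ is infinitely differentiable, with $f_j'(z)\ge(2+|z|)^{-b_1}$ and $|f_j^{(m)}(z)|\le(2+|z|)^{b_m}$ for all $z\in\R$ and $m\ge1$.
\item[]\textbf{A3.} (Departure from log-normality). At least $\pi_0p$ of the taxa satisfy
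\[
\|\Gamma_j(z)-\Gamma_j(z')\|_2\ge\frac{|z-z'|}{(2+|z|+|z'|)^b}\quad\text{for all }z,z'\in\R.
\]
We call these taxa \emph{curved}.
\item[]\textbf{A4.} (Dimension and perturbation). We have $p\ge2$ and $\log p\le n^{o(1)}$, and $\max_j\|E_{\cdot j}\|_n\le\eta\le1$ with probability tending to one.
\end{itemize}
Assumption \textbf{A1} gives every taxon some variation of its own. It allows any number of common factors, including factors with eigenvalues of order $p$. Assumption \textbf{A2} allows a different nonparametric marginal for each taxon and leaves the mean log-abundances unrestricted. Assumption \textbf{A3} says that the local shape of the normal quantile plot determines the position along that plot. With $r=1$, it asks that the plot be strictly convex or concave, with curvature decaying at most polynomially. It fails when $g_j'$ is constant or periodic. In \textbf{A4}, the perturbation may depend on the data in any way.

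Our main result follows. All proofs are in the Appendix.

\begin{thm}\label{thm:main}
Suppose \textbf{A1}--\textbf{A4} hold, and fix $\alpha\in(0,1/2)$. There is $a_0>0$, depending only on $\alpha$ and $r$, such that for every fixed $a\in(0,a_0]$, Algorithm~\ref{alg} with $K=\lceil n^a\rceil$ satisfies
\[
\max\Bigl\{\sd(\widehat T-T),\ \|\widehat\Omega-\Omega^*\|_{\max}\Bigr\}\le n^{\alpha}\Bigl(\frac1{\sqrt n}+\frac1{\sqrt p}+\eta\Bigr)
\]
with probability tending to one as $n\to\infty$, uniformly over the bases satisfying \textbf{A1}--\textbf{A3}.
\end{thm}

Since $\log W_{ij}=\log X_{ij}+T_i$, the theorem recovers the table of absolute abundances, in mean square on the log scale, up to a choice of unit. With a fixed number of populations, it applies to each one and so estimates differences between their covariance matrices. Neither the matrices nor their differences need be sparse. The estimator is also unaffected by constant taxon-specific measurement efficiencies, since these disappear when columns are centered.

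The theorem implies the following identifiability statement.

\begin{cor}\label{cor}
Fix $\alpha\in(0,1/2)$ and the constants in \textbf{A1}--\textbf{A3}. For all sufficiently large $p$, if two bases satisfy these assumptions and their compositions have the same law, then their covariance matrices differ by at most $4p^{\alpha-1/2}$ in every entry.
\end{cor}

\subsection{Marginals covered by the theory}

Gamma and generalized gamma laws are leading models for fluctuations in microbial abundance \citep{grilli,camacho}. They satisfy our assumptions, and the estimator does not need to know the family.

\begin{prop}\label{prop:examples}
The inequalities in \textbf{A2} and \textbf{A3} hold in each of the following cases.
\begin{itemize}
\item[(i)] $W_j$ is distributed as $\lambda U^\kappa$, where $\lambda>0$, $\kappa\neq0$, and $U$ is gamma with shape $s$. Here $r=1$, and the constants are uniform for $s$ and $|\kappa|$ in a compact subset of $(0,\infty)$. This includes the gamma, inverse gamma and Weibull laws.
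\item[(ii)] $f_j$ is a fixed polynomial of degree $k>1$ with $f_j'>0$. Here $r=k-1$.
\end{itemize}
\end{prop}

\subsection{Lower bounds}

The next result shows that the rates are nearly optimal, that second moments of log-ratios are insufficient, and that \textbf{A3} cannot simply be omitted.

\begin{prop}\label{prop:lower}
Let $E=0$. For suitable constants in \textbf{A1}--\textbf{A3} there is $c>0$, independent of $n$ and $p$, such that the following hold.
\begin{itemize}
\item[(i)] For every estimator, even one that observes $W$, some basis satisfying \textbf{A1}--\textbf{A3} gives $\|\widehat\Omega-\Omega^*\|_{\max}\ge c/\sqrt n$ with probability at least $c$.
\item[(ii)] There is a basis satisfying \textbf{A1}--\textbf{A3} under which every estimator based on the compositions, even one that knows the law of $W$, has $\sd(\widehat T-T)\ge c/\sqrt p$ with probability tending to one.
\item[(iii)] There are two bases satisfying \textbf{A1}--\textbf{A3} with the same variation matrix whose covariance matrices differ by at least $c$ in every entry.
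\item[(iv)] There are two bases satisfying \textbf{A1}--\textbf{A2} with the same law of $X$ whose covariance matrices differ by one in every entry.
\end{itemize}
\end{prop}

\section{Discussion}

We have shown that, in a standard semiparametric model, high-dimensional compositions nearly determine the absolute abundances and their covariance matrix, however dense that matrix is. The copula assumption is substantive. Multiplying a basis by any positive random variable preserves its composition, so some restriction is unavoidable. Corollary~\ref{cor} says that a multiplier which materially changes the covariance must take the basis out of our model. Our assumptions and sparsity are not nested, and the sparse theory remains appropriate for log-normal data.

Some questions remain. We do not prove exact identifiability for fixed $p$, and we do not claim optimality for $\Omega^*$ when $p\ll n$ or for $T$ when $p\gg n$. Sequencing noise is handled only through the worst-case term $\eta$. Finally, the guarantee is asymptotic, the powers of $K$ in the proof have not been optimized, and we have not studied finite-sample performance.

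\appendix

\section{Proof of Theorem \ref{thm:main}}

\subsection{Conventions and approximation}

Fix $a\in(0,1/4]$ and let $\ell=\log n$. We write $A\lesssim B$ if $A\le K^CB$ for all large $n$, where \emph{the exponent $C$ depends only on $r$}. Fixed constants and fixed powers of $\ell$ are eventually smaller than $K$. They can therefore be absorbed in this notation even when they depend on $a$ or on the constants in the assumptions. By Markov's inequality, a nonnegative variable with expectation $\lesssim B$ is itself $\lesssim B$ with probability tending to one. For $n\times d$ matrices, put $\langle A,B\rangle=\tr(A^\top B)/(nd)$ and $\|A\|_\av^2=\langle A,A\rangle$.

The proof uses no property of $T$ other than $L_{ij}=Y_{ij}-T_i+E_{ij}$. Adding constants to the columns of $L$ changes $\widehat T$ only by a constant. We may thus assume $f_j(0)=0$.

With probability tending to one, at least $\pi_0d/2$ of the selected taxa are curved. We condition on such a selection. Until the last paragraph of the proof, $Y$, $Z$ and $E$ denote their first $d$ columns.

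Let $I_j=f_j([-\ell,\ell])$. Each derivative of $g_j$ is a polynomial in $1/f_j'$ and the derivatives of $f_j$. By \textbf{A2}, the quantities $|y|$, $1/g_j'(y)$ and $|g_j^{(m)}(y)|$, for any fixed $m$, are therefore bounded by a power of $\ell$ on $f_j([-2\ell,2\ell])$.

\begin{lemma}\label{lem:approx}
For large $n$ there is $\bar g_j\in\cT$, with coefficients $|\bar\theta_{jk}|\le\ell^{O(1)}/K$, such that $|\bar g_j^{(m)}-g_j^{(m)}|\le1/n$ on $I_j$ for $0\le m\le r+1$.
\end{lemma}

\begin{proof}
Let $\chi$ be a fixed smooth function that equals one on $[-1,1]$ and is supported in $(-2,2)$. The function $g_j\,\chi(g_j/\ell)$, extended by zero, is supported in $(-\pi K,\pi K)$. The length of its support and each of its derivatives are bounded by powers of $\ell$. Integration by parts bounds its Fourier coefficients on $[-\pi K,\pi K]$ by $\ell^{O(1)}K^{-1}\min\{1,(K/|k|)^N\}$ for every fixed $N$. Discarding the terms with $|k|>K^2$ changes the function and its first $r+1$ derivatives by at most $\ell^{O(1)}K^{r+2-N}$. Take $N$ large enough.
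\end{proof}

\subsection{The gradient of the criterion}

Let $S=Z^\top Z/n$. Since $d\le n/4$, the standard bounds for the smallest singular value of a Gaussian matrix and for chi-squared variables show that
\[
\mathcal E=\bigl\{S\succcurlyeq\sigma^2I_d/16,\ \ \max_j|S_{jj}-1|\le\ell/\sqrt n\bigr\}
\]
has probability tending to one.

Let $D=\mathrm{diag}(D_1,\dots,D_d)$ minimize $\|ZD\|_*/\sqrt n-\sum_j\log D_j$ over positive diagonal matrices. This function is strictly convex and diverges at the boundary and at infinity. So $D$ exists, is unique, and depends only on $S$. Define
\[
B=(DSD)^{1/2},\qquad\xi=ZDB^{-1},\qquad\Psi=BD^{-1}.
\]
Then $\xi^\top\xi=nI_d$, $Z=\xi\Psi$ and $\Psi^\top\Psi=S$. The gradient of the nuclear norm at $ZD$ is $\xi/\sqrt n$. Hence the first-order condition for $D$ is
\begin{equation}\label{eq:foc}
\Psi_{jj}=\xi_{\cdot j}^\top Z_{\cdot j}/n=1/D_j,\qquad\text{that is,}\quad B_{jj}=1.
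\end{equation}
We have $B_{jj}^2\le(B^2)_{jj}=D_j^2S_{jj}$. On $\mathcal E$, operator monotonicity of the square root also gives $B\succcurlyeq\sigma D/4$. Thus on $\mathcal E$,
\begin{equation}\label{eq:D}
1/2\le D_j\le4/\sigma,\qquad B\succcurlyeq\sigma I_d/8.
\end{equation}
The law of $Z$ is invariant under left multiplication by orthogonal matrices. Given $S$, the matrix $\xi/\sqrt n$ is therefore uniform on the $n\times d$ matrices with orthonormal columns. Gaussian and spherical tail bounds now give, with probability tending to one,
\begin{equation}\label{eq:bounded}
\|Z\|_{\max}\le\ell/2,\qquad\|\xi\|_{\max}\le\ell,\qquad\max_j|\one_n^\top Z_{\cdot j}|\le\ell\sqrt n.
\end{equation}

The gradient of \eqref{eq:step1} will be expressed through
\[
\cN_{ij}(h)=\xi_{ij}h(Z_{ij})-h'(Z_{ij})/D_j.
\]
We bound these variables using the Gaussian divergence identity \citep[Section 1.3]{nualart}. If $x$ is standard normal and $F$ is a Lipschitz vector field with Jacobian $\nabla F$, then $x^\top F-\operatorname{div}F$ has mean zero and
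\begin{equation}\label{eq:div}
\E(x^\top F-\operatorname{div}F)^2=\E\|F\|_2^2+\E\tr\{(\nabla F)^2\}.
\end{equation}
Let $\gamma$ be the standard normal law, and write $\|h\|_{1,\gamma}^2=\int(h^2+h'^2)\,d\gamma$.

\begin{lemma}\label{lem:stein}
(a) Let $h_1,\dots,h_d$ be deterministic $K^2$-Lipschitz functions bounded by one, and let $N=(\cN_{ij}(h_j))$. Then $\E(\|N\|^21_{\mathcal E})\lesssim n$.

(b) For deterministic Lipschitz $h$ and each $j$, $\E[\{\sum_i\cN_{ij}(h)\}^21_{\mathcal E}]\lesssim n\|h\|_{1,\gamma}^2$.
\end{lemma}

\begin{proof}
(a) Condition on a value of $S$ for which $\mathcal E$ holds. In this proof $C$ denotes an absolute constant. Write $\xi_i,N_i\in\R^d$ for the rows of $\xi,N$, and $\E_{i-1}$ for expectation given $\xi_1,\dots,\xi_{i-1}$. The vector $N_i$ is a function of $\xi_i$. By exchangeability, it suffices to bound $\E\|\sum_{i\le\lceil n/2\rceil}N_iN_i^\top\|$.

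Fix $i\le\lceil n/2\rceil$, let $m=n-i+1\ge n/2$, and put
\[
\Sigma=m^{-1}\Bigl(nI_d-\sum_{l<i}\xi_l\xi_l^\top\Bigr)\preccurlyeq2I_d.
\]
Given the earlier rows, $\xi_i$ is distributed as $\Sigma^{1/2}\omega$, where $\omega$ consists of $d$ coordinates of a uniform point on the sphere of radius $\sqrt m$ in $\R^m$. Let $q_m$ be the $\chi^2_m$ density. The density of $\omega$ relative to $\mathrm N_d(0,I_d)$ is $q_{m-d}(m-\|\omega\|_2^2)/q_m(m)$, as in \citet{diaconis}. Since $m-d\ge m/2$, Stirling's formula bounds this ratio by $C$.

Consequently, at the cost of a constant factor, we may compute $\E_{i-1}(v^\top N_i)^2$ for a unit vector $v$ with $\xi_i$ replaced by $x\sim\mathrm N_d(0,\Sigma)$. Put $z=\Psi^\top x$ and $\Lambda=\Sigma\Psi$. By \eqref{eq:foc}, $v^\top N_i$ becomes
\begin{equation}\label{eq:split}
\sum_jv_j\{x_jh_j(z_j)-\Lambda_{jj}h_j'(z_j)\}+\sum_jv_j(\Lambda_{jj}-\Psi_{jj})h_j'(z_j).
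\end{equation}
By \eqref{eq:div}, the second moment of the first sum is
\[
\E\sum_{j,k}v_jv_k\bigl(\Sigma_{jk}h_jh_k+\Lambda_{jk}\Lambda_{kj}h_j'h_k'\bigr)\le2+K^4\sum_jv_j^2\|\Lambda_{\cdot j}\|_2^2\le CK^4.
\]
Here we used $2|v_j\Lambda_{kj}v_k\Lambda_{jk}|\le v_j^2\Lambda_{kj}^2+v_k^2\Lambda_{jk}^2$ and $\|\Lambda_{\cdot j}\|_2^2\le4S_{jj}$. Only the diagonal of $S$ enters this bound.

The square of the second sum in \eqref{eq:split} is at most $K^4\sum_j(\Lambda_{jj}-\Psi_{jj})^2$. For a fixed unit vector $u$ and $i>1$, the variable $(m/n)u^\top\Sigma u$ has the $\mathrm{Beta}\{m/2,(n-m)/2\}$ law. So $u^\top\Sigma u$ has mean one and variance at most $C/n$, which is also true for $i=1$. Polarization and $\|\Psi_{\cdot j}\|_2^2=S_{jj}$ give $\E(\Lambda_{jj}-\Psi_{jj})^2\le C/n$. Our bounds are uniform in $v$, and hence
\begin{equation}\label{eq:condvar}
\E\|\E_{i-1}N_iN_i^\top\|\le CK^4.
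\end{equation}

Since $\|\xi_i\|_2^2\le n$, the matrices $A_i=N_iN_i^\top/(CK^4n)$ satisfy $0\preccurlyeq A_i\preccurlyeq I_d$ for a suitable $C$. It follows that $\log\E_{i-1}e^{A_i}\preccurlyeq2\E_{i-1}A_i$. Under this condition, Lemma 2.1 of \citet{tropp} gives
\[
\E\tr\exp\Bigl(\sum_iA_i-2\sum_i\E_{i-1}A_i\Bigr)\le d.
\]
By Jensen's inequality, $\E\|\sum_iA_i\|\le\log d+2\sum_i\E\|\E_{i-1}A_i\|$. Together with \eqref{eq:condvar}, this proves (a).

(b) By \eqref{eq:foc}, $\xi_{\cdot j}=Z_{\cdot j}/(D_jS_{jj})+\xi^\perp$, where $\xi^\perp$ is orthogonal to $Z_{\cdot j}$ and $\|\xi^\perp\|_2^2\le n$. Thus
\[
\sum_i\cN_{ij}(h)=h(Z_{\cdot j})^\top\xi^\perp+\frac1{D_j}\sum_i\{Z_{ij}h(Z_{ij})-h'(Z_{ij})\}+\frac{S_{jj}^{-1}-1}{D_j}Z_{\cdot j}^\top h(Z_{\cdot j}).
\]
Given $(S,Z_{\cdot j})$, the vector $\xi^\perp$ is rotationally invariant in the orthogonal complement of $Z_{\cdot j}$. So the first term has second moment at most $2n\int h^2d\gamma$. The sum in the second term has second moment $n\|h\|_{1,\gamma}^2$ by \eqref{eq:div}. On $\mathcal E$, we have $1/D_j\le2$, and the third term is at most $C\ell\|h(Z_{\cdot j})\|_2$ in absolute value.
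\end{proof}

For $u\in\cT$, let $u^{[j]}$ equal $u\circ f_j$ on $[-\ell,\ell]$, extended continuously by constants outside that interval. Use the same notation for complex exponentials. Let $N^{(k)}$ have entries $\cN_{ij}(u^{[j]})$ with $u(y)=e^{\ii ky/K}$. Applying part (a) to real and imaginary parts gives, with probability tending to one,
\begin{equation}\label{eq:op}
\sum_{|k|\le K^2}\|N^{(k)}\|\lesssim\sqrt n.
\end{equation}
Next, give the space $\{u^{[j]}:u\in\cT\}$ the Hilbert norm $\|\cdot\|_{1,\gamma}$, and let $\nu_j$ be the norm of the linear functional $\sum_i\cN_{ij}$ on it. The space has dimension at most $2K^2+1$. Summing part (b) over an orthonormal basis gives, with probability tending to one,
\begin{equation}\label{eq:nu}
d^{-1}\textstyle\sum_j\nu_j^2\lesssim n.
\end{equation}

\subsection{Two inequalities for empirical norms}

Let $w_j$ be the quadratic Wasserstein distance between $\gamma$ and the empirical law of $Z_{\cdot j}$. It is known that $\E w_j^2=O(\log n/n)$ \citep[Chapter 6]{bobkov}. Hence, with probability tending to one,
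\begin{equation}\label{eq:w}
d^{-1}\textstyle\sum_jw_j^2\lesssim1/n.
\end{equation}

\begin{lemma}\label{lem:poincare}
Suppose \eqref{eq:bounded} holds. Let $h$ and $h'$ be $\lambda$-Lipschitz on $[-\ell,\ell]$, and extend $h$ continuously by constants. Let $\bar h=n^{-1}\sum_ih(Z_{ij})$. Then
\begin{align*}
\sd\{h(Z_{\cdot j})\}&\le\|h'(Z_{\cdot j})\|_n+2\lambda w_j,\\
\|h(Z_{\cdot j})\|_n+\|h\|_{1,\gamma}&\le2|\bar h|+3\|h'(Z_{\cdot j})\|_n+5\lambda w_j.
\end{align*}
\end{lemma}

\begin{proof}
Under an optimal coupling, the mean, standard deviation and $L^2$ norm of a $\lambda$-Lipschitz function differ by at most $\lambda w_j$ between the two laws. Applying this to the constant extension of $h'$ gives $\|h'\|_{L^2(\gamma)}\le\|h'(Z_{\cdot j})\|_n+\lambda w_j$. Now apply it to $h$ and use the Gaussian Poincar\'e inequality $\mathrm{Var}_\gamma(h)\le\|h'\|_{L^2(\gamma)}^2$.
\end{proof}

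Lemma~\ref{lem:poincare} is deterministic, so $h$ may depend on the data. The next lemma shows that controlling first derivatives at the data also controls higher derivatives.

\begin{lemma}\label{lem:higher}
Let $\epsilon\in[d^{-1/2},K]$ range over a deterministic set of at most $\log_2n$ values. With probability tending to one, for all these $\epsilon$ and all $\Delta\in2\cG(\epsilon)$,
\[
\sum_{m=1}^{r+1}\|\Delta^{(m)}(Y)\|_\av^2\lesssim\|\Delta'(Y)\|_\av^2+\epsilon/\sqrt d.
\]
\end{lemma}

\begin{proof}
By \textbf{A1}, after enlarging the probability space we may write $Z=M+\sigma Z^0$. Here $M$ has independent centered Gaussian rows, and $Z^0$ is independent of $M$ with independent standard normal entries. Condition on $M$ with $\|M\|_{\max}\le\ell$, which holds with probability tending to one. All entries of $Y$ are now independent.

\emph{Conditional expectations.} We claim that if $u\in\cT$ has coefficients bounded by $6$ and $1\le m\le r+1$, then
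\begin{equation}\label{eq:bernstein}
\E\{u^{(m)}(Y_{ij})^2\,1(|Z_{ij}|\le\ell/2)\mid M\}\lesssim\E\{u'(Y_{ij})^2\mid M\}+n^{-2}.
\end{equation}
The conditional log-density of $Y_{ij}$ has derivative $g_j''/g_j'-(g_j-M_{ij})g_j'/\sigma^2$, which is bounded by a power of $\ell$ on $I_j$. Cover $f_j([-\ell/2,\ell/2])$ by disjoint intervals $I\subset I_j$ of length $K^{-2}$. On each, the density varies by a factor of at most two.

For fixed $N>r$ we have $|u^{(N+1)}|\le18K^{N+3}$. Let $P$ be the Taylor polynomial of $u'$ of degree $N-1$ at a point of $I$. For $1\le m\le r+1$,
\[
|u^{(m)}-P^{(m-1)}|\le18K^{N+3}K^{-2(N-m+1)}\le18K^{2r+3-N}\quad\text{on }I.
\]
Choose $N$ so that this is at most $1/n$. Equivalence of norms on polynomials and scaling give $\|P^{(m-1)}\|_{L^2(I)}\le C_NK^{2r}\|P\|_{L^2(I)}$. Therefore $\int_I(u^{(m)})^2\lesssim\int_I(u')^2+|I|/n^2$, with an exponent independent of $N$. Weighting by the density and summing over $I$ proves \eqref{eq:bernstein}.

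\emph{A net.} Put $\tau=\epsilon n\sqrt d\ge n$ and $q=\lceil\epsilon\sqrt d\rceil$. A matrix $C$ with $\|C\|_*\le2K\epsilon\sqrt{nd}$ is within squared Frobenius distance $\|C\|_*^2/q\le4K^2\tau$ of its best approximation of rank at most $q$. Complex $n\times d$ matrices of rank at most $q$ and Frobenius norm at most $n^2$ have a $1$-net of log-cardinality $O(qn\log n)$, obtained by discretizing their two factors. Apply this to each $C^{(k)}$, and discretize the $\theta_{jk}$ at scale $1/n$. At the cost of doubling the radius, we may take the centers inside $2\cG(\epsilon)$. We obtain a deterministic set $\mathcal D\subset2\cG(\epsilon)$ with $\log|\mathcal D|\lesssim\tau$ such that each $\Delta\in2\cG(\epsilon)$ has a $\Delta_0\in\mathcal D$ with
\begin{equation}\label{eq:net}
\sum_{i,j}\sup_y|\Delta_{ij}^{(m)}(y)-\Delta_{0,ij}^{(m)}(y)|^2\lesssim\tau,\qquad1\le m\le r+1.
\end{equation}

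\emph{Concentration.} If $U$ is a sum of independent variables in $[0,\lambda]$, Chernoff's bound gives $U\le2\E U+\lambda t$ and $\E U\le2U+2\lambda t$ with probability at least $1-2e^{-t}$. For $\Delta_0\in\mathcal D$, apply this to the sums over $(i,j)$ of the variables on both sides of \eqref{eq:bernstein}, with $u=\Delta_{0,ij}$, $\lambda\lesssim1$ and $t=n+\log|\mathcal D|$. A union bound and \eqref{eq:bounded} give
\[
\|\Delta_0^{(m)}(Y)\|_F^2\lesssim\|\Delta_0'(Y)\|_F^2+\tau
\]
simultaneously for all $\Delta_0$, $m$ and $\epsilon$. Use \eqref{eq:net} to pass to $\Delta$, and divide by $nd$.
\end{proof}

\subsection{One round of the algorithm}

We now work on the intersection of $\mathcal E$, the event in \textbf{A4}, the events \eqref{eq:bounded} and \eqref{eq:op}--\eqref{eq:w}, and the event of Lemma~\ref{lem:higher} for the radii used by Algorithm~\ref{alg}. This intersection has probability tending to one. The following arguments are deterministic on it, so they apply to data-dependent iterates. Define
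\[
\tau_j^2=\frac1n\sum_{i=1}^n\sum_{m=1}^{r+1}\bigl\{\widehat G_{ij}^{(m)}(V_{ij})-D_jg_j^{(m)}(Y_{ij})\bigr\}^2.
\]

\begin{lemma}\label{lem:step1}
If a round begins with $\sd(\widehat T-T)\le\epsilon$, then $d^{-1}\sum_j\tau_j^2\lesssim\epsilon\zeta$.
\end{lemma}

\begin{proof}
In every round $\max(\eta,d^{-1/2})\le\zeta\le\epsilon\le K$. The functions in $2\cG(\epsilon)$ and their first $r+2$ derivatives are uniformly $\lesssim1$. We use these facts without further comment.

\emph{A feasible comparison.} Put $\delta=\Pi(\widehat T-T)$ and $\widetilde Y=Y+E$, and let $c_j$ be the mean of $\widetilde Y_{\cdot j}$. Then $V_{ij}=\widetilde Y_{ij}+\delta_i-c_j$. Define
\[
G_{ij}^*(y)=D_j\bar g_j(y-\delta_i+c_j),\qquad\Delta_{ij}(y)=\widehat G_{ij}(y+\delta_i-c_j)-D_j\bar g_j(y).
\]
The array $G^*$ has the form \eqref{eq:class} with $\theta_{jk}=D_j\bar\theta_{jk}e^{\ii kc_j/K}$ and $C_{ij}^{(k)}=\theta_{jk}(e^{-\ii k\delta_i/K}-1)$. Here $|\theta_{jk}|\le1$, and $C^{(k)}$ has rank at most one and norm at most $K\|\delta\|_2\sqrt d\le K\epsilon\sqrt{nd}$. Thus $G^*\in\cG(\epsilon)$. Multiplying rows and columns by phases preserves the nuclear norm, so the same calculation shows that $\Delta\in2\cG(\epsilon)$. Note that $(\widehat G-G^*)(V)=\Delta(\widetilde Y)$. Set
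\[
x^2=\sum_{m=1}^{r+1}\|\Delta^{(m)}(Y)\|_\av^2.
\]

\emph{The size of $\Delta$.} Subtract from $\Delta_{ij}$ the mean of the $j$th column of $\Delta(\widetilde Y)$, and call the result $\Delta^\circ_{ij}$. Then $\Delta^\circ(\widetilde Y)=\Pi\Delta(\widetilde Y)$. Write $\Delta_{ij}^\circ=u_j+\rho_{ij}$, where $u_j\in\cT$ and $\rho$ collects the terms involving the matrices $C^{(k)}$ of $\Delta$. Since $\|C^{(k)}\|_F\le\|C^{(k)}\|_*$, we have $\|\rho(A)\|_\av+\|\rho'(A)\|_\av\lesssim\epsilon$ for every matrix $A$. The columns of $\Delta^\circ(\widetilde Y)$ have mean zero and $\|E\|_\av\le\epsilon$. It follows that
\[
\frac1d\sum_j\Bigl\{\frac1n\sum_iu_j(Y_{ij})\Bigr\}^2\lesssim\epsilon^2,\qquad\frac1d\sum_j\|u_j'(Y_{\cdot j})\|_n^2\lesssim(x+\epsilon)^2.
\]
Lemma~\ref{lem:poincare} and \eqref{eq:w} now give
\begin{equation}\label{eq:size}
\Bigl(\frac1d\sum_j\|u_j^{[j]}\|_{1,\gamma}^2\Bigr)^{1/2}+\|\Delta^\circ(\widetilde Y)\|_\av+\|\Delta'(\widetilde Y)\|_\av\lesssim x+\epsilon.
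\end{equation}

\emph{The basic inequality.} Let $\tilde\xi/\sqrt n$ be a subgradient of the nuclear norm at $\widetilde A=\Pi G^*(V)$, and let $\tilde\beta_{ij}=\cL'\{G_{ij}^{*\prime}(V_{ij})\}$. We have $\cL''(t)=\max(t,1/K)^{-2}$, so $1/\cL''\lesssim1$ on the range of feasible derivatives. The objective at $\widehat G$ exceeds that at $G^*$ by at most $1/n$. Convexity of the nuclear norm and strong convexity of $\cL$ therefore give
\begin{equation}\label{eq:basic}
\|\Delta'(\widetilde Y)\|_\av^2\lesssim\frac1n+\bigl|\langle\tilde\xi,\Delta^\circ(\widetilde Y)\rangle+\langle\tilde\beta,\Delta'(\widetilde Y)\rangle\bigr|.
\end{equation}

Let $\beta_{ij}=\cL'\{D_jg_j'(Y_{ij})\}=-f_j'(Z_{ij})/D_j$. By Lemma~\ref{lem:approx} and \eqref{eq:bounded}, both $\|\tilde\beta-\beta\|_\av$ and $\|\widetilde A-ZD\|_\av$ are $\lesssim\zeta$. The usual perturbation argument for polar factors gives the same bound for $\tilde\xi-\xi$. Indeed, $\|\tilde\xi\|\le\sqrt n$, so the symmetric part of $nI_d-\tilde\xi^\top\xi$ is nonnegative definite. Also $\langle\xi-\tilde\xi,\widetilde A\rangle\le0$ by the choice of $\tilde\xi$. Using $ZD=\xi B$ and \eqref{eq:D}, we obtain
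\[
\frac\sigma{16}\|\xi-\tilde\xi\|_\av^2\le\frac\sigma8\langle\xi-\tilde\xi,\xi\rangle\le\langle\xi-\tilde\xi,ZD\rangle\le\|\xi-\tilde\xi\|_\av\|ZD-\widetilde A\|_\av.
\]

By \eqref{eq:size}, replacing $(\tilde\xi,\tilde\beta)$ by $(\xi,\beta)$ in \eqref{eq:basic} thus costs $\lesssim\zeta(x+\epsilon)$. The entries of $\xi$ and $\beta$ are $\lesssim1$. By a second-order Taylor expansion about $Y$, replacing $\widetilde Y$ by $Y$ in the two inner products then costs
\[
\lesssim\eta\{\|\Delta'(Y)\|_\av+\|\Delta''(Y)\|_\av\}+\eta^2\lesssim\zeta(x+\epsilon).
\]
What remains is
\[
\langle\xi,\Delta^\circ(Y)\rangle+\langle\beta,\Delta'(Y)\rangle=\frac1{nd}\sum_{i,j}\cN_{ij}(u_j^{[j]})+\frac1{nd}\sum_k\sum_{i,j}C_{ij}^{(k)}N_{ij}^{(k)}.
\]
In absolute value, the first term is $\lesssim(x+\epsilon)/\sqrt n$ by \eqref{eq:nu} and \eqref{eq:size}. The second is $\lesssim\epsilon/\sqrt d$ by \eqref{eq:op} and the duality of the nuclear and spectral norms.

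We conclude that $\|\Delta'(Y)\|_\av^2\lesssim\|\Delta'(\widetilde Y)\|_\av^2+\eta^2\lesssim\zeta(x+\epsilon)$. Lemma~\ref{lem:higher} gives $x^2\lesssim\zeta(x+\epsilon)$, and so $x^2\lesssim\epsilon\zeta$. Finally, $\widehat G_{ij}^{(m)}(V_{ij})=\Delta_{ij}^{(m)}(\widetilde Y_{ij})+D_j\bar g_j^{(m)}(\widetilde Y_{ij})$. Hence $d^{-1}\sum_j\tau_j^2\lesssim x^2+\eta^2+n^{-2}\lesssim\epsilon\zeta$.
\end{proof}

For the second step we use Whitney's theorem in the following form \citep[Chapter VI, Theorem 4]{stein}. Suppose functions $t$ and $v$ on a closed subset of $\R^r$ satisfy $|t|\le\lambda$ and $\|v\|_2\le\lambda$, and
\[
\|v(x)-v(x')\|_2\le\lambda\|x-x'\|_2,\qquad|t(x')-t(x)-v(x)^\top(x'-x)|\le\lambda\|x-x'\|_2^2.
\]
Then there is $\psi\in C^1(\R^r)$ with $\psi=t$ and $\nabla\psi=v$ on that set, such that $\nabla\psi$ is bounded by $C_r\lambda$ and is $C_r\lambda$-Lipschitz. The constant $C_r$ depends only on $r$.

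\begin{lemma}\label{lem:step2}
(a) If taxon $j$ is curved, then $e_j^2\lesssim\tau_j^2+1/n$.

(b) For every $j\in[d]$, $\sd(\widehat t_{\cdot j}-Y_{\cdot j})\lesssim e_j+\tau_j+w_j$.
\end{lemma}

\begin{proof}
(a) By \textbf{A2}, \textbf{A3} and \eqref{eq:D}, there is $\lambda=\ell^{O(1)}$ such that on $I_j$,
\[
\|P_j(y)-P_j(y')\|_2\ge|y-y'|/\lambda,\qquad1/\lambda\le\|P_j'\|_2\le\lambda,\qquad\|P_j''\|_2\le\lambda.
\]
At the point $P_j(y)$, define $t=y$ and $v=P_j'(y)/\|P_j'(y)\|_2^2$. Taylor's theorem gives
\[
|y'-y-v^\top\{P_j(y')-P_j(y)\}|\le\lambda^2|y'-y|^2\le\lambda^4\|P_j(y')-P_j(y)\|_2^2.
\]
Moreover, $t$, $v$ and the Lipschitz constant of $v$ on $P_j(I_j)$ are bounded by powers of $\ell$. For large $n$, the Whitney extension $\psi$ thus has a gradient that is bounded by $K$ and is $K$-Lipschitz. So $t_i=\psi(\widehat P_{ij})-\psi(\widehat P_{1j})$ and $v_i=\nabla\psi(\widehat P_{ij})$ are feasible in \eqref{eq:step2}. Since $\nabla\psi\{P_j(Y_{ij})\}^\top P_j'(Y_{ij})=1$, their objective value is $\lesssim\tau_j^2$.

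(b) The vectors $\widehat P_{ij}$ have norm $\lesssim1$, so the constraints imply $|\widehat t_{ij}|\lesssim1$. The computed solution of \eqref{eq:step2} therefore has a Whitney extension $\widehat\psi$ whose gradient has supremum norm and Lipschitz constant $\lesssim1$. For $|z|\le\ell$ and $y=f_j(z)$, define
\[
h(z)=\widehat\psi\{P_j(y)\}-y,\qquad\text{so that}\qquad h'(z)=f_j'(z)\bigl[\nabla\widehat\psi\{P_j(y)\}^\top P_j'(y)-1\bigr].
\]
Both $h$ and $h'$ have Lipschitz constants $\lesssim1$. This does not require taxon $j$ to be curved. Replacing $P_j(Y_{ij})$ and $P_j'(Y_{ij})$ by $\widehat P_{ij}$ and $\widehat Q_{ij}$ shows that
\[
\|h'(Z_{\cdot j})\|_n\lesssim e_j+\tau_j,\qquad\|\widehat t_{\cdot j}-Y_{\cdot j}-h(Z_{\cdot j})\|_n\lesssim\tau_j.
\]
Now apply the first inequality of Lemma~\ref{lem:poincare}.
\end{proof}

\subsection{Completion of the proof}

Suppose a round begins with $\sd(\widehat T-T)\le\epsilon$. For large $n$, at least $\lceil d/K\rceil$ of the selected taxa are curved. Since $J$ indexes the smallest $e_j$, Lemmas~\ref{lem:step1} and \ref{lem:step2}(a) give $\sum_{j\in J}e_j^2\lesssim d\epsilon\zeta$. We have $\widehat T^+-T=|J|^{-1}\sum_{j\in J}(\widehat t_{\cdot j}-Y_{\cdot j}-E_{\cdot j})$. By Lemma~\ref{lem:step2}(b) and \eqref{eq:w},
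\[
\sd(\widehat T^+-T)^2\lesssim\eta^2+\frac1{|J|}\sum_{j\in J}(e_j^2+\tau_j^2+w_j^2)\lesssim\epsilon\zeta.
\]
That is, $\sd(\widehat T^+-T)^2\le K^{C_0}\epsilon\zeta$ for some $C_0\ge1$ depending only on $r$. Take $a_0=\alpha/(4C_0)$. A round is run only if $\epsilon>n^{\alpha/2}\zeta$, and then $K^{C_0}\epsilon\zeta\le\epsilon^2/4$ for large $n$. So the next round also begins with an error no larger than its radius.

The initial error is $\sd(Y_{\cdot1}+E_{\cdot1})\le\ell^{O(1)}\le K$. By induction, the output satisfies
\[
\sd(\widehat T-T)\le\min(K,n^{\alpha/2}\zeta).
\]
Since $\zeta\le3(n^{-1/2}+p^{-1/2}+\eta)$ for large $n$, this proves the bound for $\widehat T$.

Now let $Y$ include all $p$ columns, and put $S_Y=Y^\top\Pi Y/n$. By \textbf{A2}, $|Y_{ij}|\le(2+|Z_{ij}|)^{b_1+1}$. Truncating the $Z_{ij}$ at $\pm\log(np)$ changes no observation with probability tending to one, and changes the first two moments of $Y$ by $o(1/n)$. Hoeffding's inequality, a union bound and \textbf{A4} then give
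\[
\|S_Y-\Omega^*\|_{\max}\le\{\log(np)\}^{O(1)}n^{-1/2}=n^{-1/2+o(1)}
\]
with probability tending to one. In particular, $\max_j\sd(Y_{\cdot j})=O(1)$. Each column of $L+\widehat T\one_p^\top-Y$ has standard deviation at most $2\min(K,n^{\alpha/2}\zeta)$. By the Cauchy--Schwarz inequality, $\|\widehat\Omega-S_Y\|_{\max}=O(Kn^{\alpha/2}\zeta)$. Since $a\le\alpha/4$, the bound for $\widehat\Omega$ follows. All estimates depend on the basis only through the constants in the assumptions, which gives the uniformity. \qed

\section{Remaining proofs}

\begin{proof}[Proof of Corollary~\ref{cor}]
Apply Theorem~\ref{thm:main} with $n=p$ and $\eta=0$. The estimator has the same law under both bases. For large $p$, it lies within $2p^{\alpha-1/2}$ of each covariance matrix with probability greater than $1/2$. These two events must intersect.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
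We drop the index $j$. Multiplicative constants in \textbf{A2} and \textbf{A3} can be absorbed into the exponents.

(i) The assumptions are preserved by nondegenerate affine maps of $\log W$, so take $\lambda=\kappa=1$. Let $w(z)=e^{f(z)}$ and $A(z)=1/f'(z)=\Gamma(z)$, and let $\varphi$ be the standard normal density. Changing variables gives $A\varphi\propto w^se^{-w}$. Differentiating yields
\begin{equation}\label{eq:ode}
w'=w/A,\qquad A'=zA-(w-s).
\end{equation}
The normal and gamma tail expansions give $w\sim z^2/2$ and $A\sim z/2$ as $z\to\infty$. They give $w\to0$ and $A\sim s/|z|$ as $z\to-\infty$. These expansions are uniform for $s$ in compact sets. Thus $w$, $A$ and $1/A$ are polynomially bounded. By \eqref{eq:ode}, every derivative of $f$ or $w$ is a polynomial in $z$, $w$, $A$ and $1/A$. This proves \textbf{A2}.

Let $N$ be standard normal and put $N_t=tz+\sqrt{1-t^2}N$. Gaussian integration by parts gives $\frac d{dt}\E w(N_t)=z\E w'(N_t)-t\E w''(N_t)$. Since $\E w(N)=s$, the function $z\mapsto\int_0^1\E w'(N_t)\,dt$ solves the second equation in \eqref{eq:ode}. Two solutions differ by a multiple of $e^{z^2/2}$, so this function equals $A$. Therefore
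\[
A'(z)=\int_0^1t\,\E w''(N_t)\,dt.
\]
The gamma distribution functions $F_s$ have the property that $F_s^{-1}\circ F_{s'}$ is convex for $s<s'$ \citep{vanzwet}. By the central limit theorem, $w(z)=\lim_{s'\to\infty}F_s^{-1}\{F_{s'}(s'+z\sqrt{s'})\}$, so $w$ is convex. It is positive and strictly increasing on $\R$, and hence is not affine. By Fatou's lemma and compactness, $\E w''(\mu+vN)\ge c>0$ uniformly over $|\mu|\le1$, $v\in[1/2,1]$ and $s$ in a compact set. Restricting the integral to $t\le1/(2+|z|)$ gives $A'(z)\ge c/\{2(2+|z|)^2\}$. This proves \textbf{A3}.

(ii) A positive polynomial on $\R$ is bounded away from zero, so \textbf{A2} holds. The function $f^{(k-1)}(z)$ is affine and nonconstant. By the rules for differentiating an inverse, it is also a polynomial in $1/g',g'',\dots,g^{(k-1)}$, evaluated at $f(z)$. Hence $z=Q\{\Gamma(z)\}$, where $Q(x)$ is a polynomial in $1/x_1,x_2,\dots,x_{k-1}$. On the segment joining $\Gamma(z)$ and $\Gamma(z')$, the gradient of $Q$ is bounded by a power of $2+|z|+|z'|$. The mean value theorem gives \textbf{A3}.
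\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
In parts (i)--(iii), let $f$ be the transformation corresponding to standard exponential abundances. Proposition~\ref{prop:examples} shows that the bases below satisfy \textbf{A2} and \textbf{A3}.

(i) Compare $R=I_p$ with the matrix obtained by setting $R_{12}=R_{21}=n^{-1/2}$, where $n\geq2$. The Kullback--Leibler divergence of the second sample from the first is $-(n/2)\log(1-1/n)\le1$. The entry $\Omega_{12}^*$ is zero in the first model. By the Hermite expansion of $f$, it is at least $(\int f'd\gamma)^2n^{-1/2}$ in the second. Le Cam's two-point bound gives the claim.

(ii) Take $R=I_p$. The total $\sum_jW_j$ is gamma with shape $p$ and is independent of $X$. The density of its logarithm is at most $p^pe^{-p}/(p-1)!\le\sqrt{p/(2\pi)}$. Condition on the compositions and on any randomization, which fixes $\widehat T$, and put $\delta=\widehat T-T$. The events $|\delta_{2i}-\delta_{2i-1}|\ge1/(2\sqrt p)$, for $i\le n/2$, are independent, and each has probability at least $1/2$. With probability tending to one, at least $n/5$ of them occur. In that case,
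\[
\sd(\delta)^2\ge\frac1{2n}\sum_{i\le n/2}(\delta_{2i}-\delta_{2i-1})^2\ge\frac1{40p}.
\]

(iii) With $R=(I_p+\one_p\one_p^\top)/2$, we have $\Omega^*=(v-c')I_p+c'\one_p\one_p^\top$ for absolute constants $0<c'<v$. Independent exponentials raised to the power $\sqrt{1-c'/v}$ have $\Omega^*=(v-c')I_p$. In both cases, $\Theta_{jk}^*=2(v-c')$ for all $j\ne k$.

(iv) Take $\log W\sim\mathrm N_p(0,I_p)$ and $\log W\sim\mathrm N_p(0,I_p+\one_p\one_p^\top)$. The second basis is obtained by multiplying the first by a scalar log-normal variable.
\end{proof}

\end{document}
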